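\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vn}{\varnothing}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Convergence without patches:\\
a short proof for patch-positive spin systems}
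\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noise should make a spin system forget where it started. How can one see this
when the system is not monotone? G{\l}uchowski and Menz proved that a
patch-positive system on a graph of polynomial growth, in which vacancies
appear spontaneously at rate~$\eps>0$, has the same limit from a large class
of initial laws. Their proof cuts the history of a signed dual process into
space-time patches. We give a short proof that uses only finite matrices. It
needs no growth assumption, and it improves the error from
$(1+t)^De^{-\eps t/2}$ to the optimal~$e^{-\eps t}$. The idea is to write the
generators with and without the spontaneous vacancies in the basis of centered
monomials, where their exponentials can be compared entry by entry.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

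\section{Introduction}
\label{sec:introduction}

A spin system is a Markov process on~$\{0,1\}^\Lambda$ in which each site of a
countable set~$\Lambda$ is resampled according to a rule that depends on its
neighbours. One would like to know when the law of such a process converges,
and to what extent the limit depends on the initial law. If the dynamics
preserves the coordinatewise order, it is enough to follow the two constant
initial configurations~\cite[Chapter~III]{Liggett1985}. Without this
monotonicity there is no comparable general method.

Kinetically constrained models show the difficulty. In the
Fredrickson--Andersen model FA-1f~\cite{FA1984}, a site may be resampled only
when one of its neighbours is vacant, that is, in state~$0$. The East model is
the oriented version. These models are not monotone, and much of their theory
relies on a reversible product measure instead;
see~\cite{CMRT2008,HT2025}, and~\cite{MST2025} for open problems out of
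equilibrium. If the spins are also refreshed independently at a different
density, that measure is no longer invariant.

G{\l}uchowski and Menz~\cite{GM2026} recently found a sign condition on the
rates, called \emph{patch positivity}, that covers FA-1f and East with
suitable noise. The condition singles out a threshold density~$p_i^\star$ at
each site, and with it the centered monomials
\[
\chi_A^\star(\eta)=\prod_{i\in A}\bigl(\eta(i)-p_i^\star\bigr).
\]
Their main theorem assumes that the graph has polynomial growth with
exponent~$D$ and that $1\to0$ transitions, or pure deaths, occur at rate at
least~$\eps>0$. It states that all initial laws whose centered moments are not
too negative converge to one invariant measure, with an error of
order~$(1+t)^De^{-\eps t/2}$. The proof conditions a signed Feynman--Kac dual
on its interactions, factorizes the conditional law over patches, computes the
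patch contributions, and estimates separately the histories with and without
late interactions. We know of no other proof.

In Theorem~\ref{thm:main} we obtain the same conclusion for the same initial
laws, with no growth assumption and with an error of order~$e^{-\eps t}$. The
proof can be summarized in a few lines. Work in finite volume, and
let~$\widetilde P_t$ be the semigroup with the pure deaths removed. Expand
\[
P_t\chi_A^\star=\sum_B a_B\,\chi_B^\star,
\qquad
\widetilde P_t\chi_A^\star=\sum_B\widetilde a_B\,\chi_B^\star .
\]
In this basis the generator has nonnegative off-diagonal entries. Removing the
deaths lowers no entry, and raises the diagonal entry of each nonempty set by
at least~$\eps$. Hence all the coefficients are nonnegative, and
$a_B\leq e^{-\eps t}\,\widetilde a_B$ for~$B\neq\vn$. If the initial law~$\mu$
has nonnegative centered moments, it follows that
\begin{equation}
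\label{eq:idea}
0\leq\mu(P_t\chi_A^\star)-a_\vn
\leq e^{-\eps t}\,\mu(\widetilde P_t\chi_A^\star)
\leq e^{-\eps t}.
\end{equation}
The number~$a_\vn$ does not depend on~$\mu$, and the bound does not depend on
the volume. The theorem follows quickly from this.

Both ingredients of~\eqref{eq:idea} originate in~\cite{GM2026}. The idea of
comparing with the death-free system is theirs, and is carried out patch by
patch in~\cite[Section~5.2]{GM2026}. The signs of the generator on centered
monomials are computed in~\cite[Section~5.4.2]{GM2026}, after the main theorem
has been proved, for a burn-in argument on oriented graphs. We also follow
their zero-boundary approximation and their affine reduction to laws with
nonnegative centered moments. Our contribution is to make the comparison
directly in the centered basis. This removes the dual process, the patches and
all estimates built on them. We prove every statement that we need, and use no
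result of~\cite{GM2026}.

Expanding a spin-flip generator in products of shifted spins goes back to
Holley and Stroock~\cite{HS1979}; see also Sudbury and Lloyd~\cite{SL1995}.
Cones of polynomials with nonnegative coefficients are familiar from
Griffiths' inequalities~\cite{Ginibre1970}, and Herbst~\cite{Herbst2022}
combines such cones with semigroups. Marcovici and Taati~\cite{MT2026} also
prove exponential convergence by splitting off a noise component. They use
entropy and assume that a Bernoulli measure is invariant.

Section~\ref{sec:setup} fixes the notation and
Section~\ref{sec:main-results} states the results. In
Section~\ref{sec:matrix} we determine the signs of the two matrices, and in
Section~\ref{sec:proofs} we deduce the theorem.
Appendix~\ref{app:finite-volume} contains the standard passage to infinite
volume.

\section{Setup and examples}
\label{sec:setup}

We keep the framework and notation of~\cite{GM2026}. The set of
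sites~$\Lambda$ is countable and~$\Omega=\{0,1\}^\Lambda$. The notation
$A\Subset\Lambda$ means that~$A$ is a finite subset. Every site has a
neighbourhood~$N(i)\Subset\Lambda\setminus\{i\}$, and
$\sup_i\abs{N(i)}<\infty$. A function is \emph{local} if finitely many spins
determine it. Writing~$\eta^{i,x}$ for~$\eta$ with the value~$x$ placed
at~$i$, we put
\[
E_{i,p}f(\eta)=pf(\eta^{i,1})+(1-p)f(\eta^{i,0}).
\]

\begin{definition}[Spin system]
Let~$\lambda_i:\Omega\to[0,\infty)$ and~$\rho_i:\Omega\to[0,1]$ be functions of
the spins in~$N(i)$, with~$\sup_{i,\eta}\lambda_i(\eta)<\infty$. The associated
\emph{spin system} has generator
\[
\Lcal f(\eta)=\sum_{i\in\Lambda}\lambda_i(\eta)
\bigl(E_{i,\rho_i(\eta)}-I\bigr)f(\eta).
\]
\end{definition}

The graphical construction recalled in Appendix~\ref{app:finite-volume}
defines a Feller semigroup~$(P_t)_{t\geq0}$ with this
generator~\cite{Harris1978,Liggett1985}. The law at time~$t$ started
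from~$\mu$ is~$\mu P_t$. The symbol~$\Rightarrow$ denotes weak convergence,
which on the compact space~$\Omega$ can be tested on local functions. We
write~$\mb0$ and~$\mb1$ for the constant configurations and~$\mu_{\mb1}$ for
the point mass at~$\mb1$.

\begin{definition}[Pure-death component]
The system \emph{contains a pure-death component of rate~$\eps>0$} if
$\Lcal-\eps\sum_i(E_{i,0}-I)$ is still the generator of a spin system. This
means that the $1\to0$ rates satisfy~$\lambda_i(1-\rho_i)\geq\eps$ for
all~$i$.
\end{definition}

The monomials~$\chi_S(\eta)=\prod_{i\in S}\eta(i)$, $S\Subset\Lambda$, form a
basis of the local functions, and we define the coefficients~$\widehat g(S)$
by~$g=\sum_S\widehat g(S)\chi_S$.

\begin{example}[FA-1f and East with noise]
\label{ex:fa}
Suppose that every~$N(i)$ is nonempty, and let~$p\in(0,1)$,~$r>0$
and~$s\in[0,1)$. A site is resampled from~$\operatorname{Bern}(p)$ at rate one
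while it has a vacant neighbour, and from~$\operatorname{Bern}(s)$ at rate~$r$
at all times. Thus
\[
\lambda_i=1-\chi_{N(i)}+r,
\qquad
\lambda_i\rho_i=p\bigl(1-\chi_{N(i)}\bigr)+rs .
\]
There is a pure-death component of rate~$r(1-s)$. The choice
$\Lambda=\mathbb Z$, $N(i)=\{i+1\}$ gives the noisy East model.
\end{example}

\section{Main results}
\label{sec:main-results}

We first recall the hypothesis on the rates and the class of initial laws
from~\cite[Section~3.1]{GM2026}. We then state the theorem and its
consequences.

\subsection{Patch positivity}

\begin{definition}[Patch positivity and threshold profile]
A spin system is \emph{patch-positive} if
\begin{equation}
\label{eq:patch-positive}
\widehat{\lambda_i}(S)\leq0,
\qquad
\widehat{\lambda_i\rho_i}(S)\geq\rho_i(\mb0)\,\widehat{\lambda_i}(S)
\qquad
\text{for all }i\in\Lambda\text{ and }\vn\neq S\subseteq N(i).
\end{equation}
Its \emph{threshold profile} is given by
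\begin{equation}
\label{eq:threshold}
p_i^\star=\max\left(\{0\}\cup
\left\{\frac{\widehat{\lambda_i\rho_i}(S)}{\widehat{\lambda_i}(S)}:
\vn\neq S\subseteq N(i),\ \widehat{\lambda_i}(S)<0\right\}\right).
\end{equation}
\end{definition}

By~\eqref{eq:patch-positive}, each ratio in~\eqref{eq:threshold} is at
most~$\rho_i(\mb0)$. Therefore
\begin{equation}
\label{eq:threshold-range}
0\leq p_i^\star\leq\rho_i(\mb0)\leq1 .
\end{equation}

\begin{example}
\label{ex:fa-positive}
In Example~\ref{ex:fa} the only nonzero coefficients with~$S\neq\vn$ are
$\widehat{\lambda_i}(N(i))=-1$ and~$\widehat{\lambda_i\rho_i}(N(i))=-p$, and
$\rho_i(\mb0)=(p+rs)/(1+r)$. So the system is patch-positive
when~$s\geq p$, and then~$p_i^\star=p$.
\end{example}

\begin{definition}[Initial laws]
Let~$\chi_A^\star(\eta)=\prod_{i\in A}(\eta(i)-p_i^\star)$,
with~$\chi_\vn^\star=1$. For~$K\geq0$, the class~$\Mcal_{-,K}$ consists of the
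probability measures~$\mu$ on~$\Omega$ with
\[
\mu(\chi_A^\star)\geq-K\prod_{i\in A}(1-p_i^\star)
\qquad\text{for all }A\Subset\Lambda .
\]
We put~$\Mcal_\star=\Mcal_{-,0}$ and~$\Mcal_-=\bigcup_{K\geq0}\Mcal_{-,K}$.
\end{definition}

Let~$\mu_\star$ be the Bernoulli product measure with
densities~$p_i^\star$. Then~$\mu_\star(\chi_A^\star)=0$ for~$A\neq\vn$, and
$\mu_{\mb1}(\chi_A^\star)=\prod_{i\in A}(1-p_i^\star)$. In particular,
$\mu_\star$ and~$\mu_{\mb1}$ lie in~$\Mcal_\star$, and
\begin{equation}
\label{eq:affine}
\mu\in\Mcal_{-,K}
\quad\Longrightarrow\quad
\overline\mu:=\frac{\mu+K\mu_{\mb1}}{1+K}\in\Mcal_\star .
\end{equation}

\subsection{Convergence of patch-positive spin systems}

\begin{theorem}[Common invariant limit]
\label{thm:main}
Let the spin system be patch-positive, with a pure-death component of
rate~$\eps>0$. There is an invariant probability measure~$\pi\in\Mcal_\star$
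such that, for all local~$f$, all~$K\geq0$ and all~$t\geq0$,
\begin{equation}
\label{eq:main}
\sup_{\mu\in\Mcal_{-,K}}\abs{(\mu P_t)(f)-\pi(f)}
\leq(1+K)\,K_f\,e^{-\eps t},
\qquad
K_f:=\sum_{A\neq\vn}\bigl|\widehat f(A)\bigr| .
\end{equation}
In particular,~$\mu P_t\Rightarrow\pi$ for all~$\mu\in\Mcal_-$.
\end{theorem}

\begin{remark}
The main theorem of~\cite[Section~3.2]{GM2026} makes the additional assumption
that balls of radius~$n$ in the neighbourhood graph contain~$O((1+n)^D)$ sites,
where necessarily~$D\geq0$. Its conclusion is~\eqref{eq:main} with right-hand
side~$(1+2K)K_f(1+t)^De^{-\eps t/2}$ for some finite~$K_f$. It is therefore
contained in Theorem~\ref{thm:main}. The rate in~\eqref{eq:main} cannot be
improved in general. For~$\lambda_i\equiv\eps$ and~$\rho_i\equiv0$, equality
holds with~$f=\chi_{\{i\}}$,~$K=0$ and~$\mu=\mu_{\mb1}$.
\end{remark}

\begin{corollary}[Uniform exponential ergodicity]
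\label{cor:uniform}
If in addition~$p_i^\star\leq\frac12$ for all~$i$, then~$\pi$ is the only
invariant probability measure, and
$\norm{P_tf-\pi(f)}_\infty\leq2K_fe^{-\eps t}$ for all local~$f$
and~$t\geq0$.
\end{corollary}

\paragraph{Applications.}
By Example~\ref{ex:fa-positive}, the theorem applies with~$\eps=r(1-s)$ to
noisy FA-1f with~$p\leq s<1$ on any graph of bounded degree without isolated
sites, for instance on a regular tree. When~$p\leq\frac12$, this system
converges exponentially fast from every configuration.

\section{The matrix representation}
\label{sec:matrix}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. In this section
we write the generator in the centered basis and read off the signs of its
entries. Lemma~\ref{lem:signs} and Proposition~\ref{prop:matrices}(i) rework
the computation in~\cite[Section~5.4.2]{GM2026}.

\subsection{The positive cone}

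Let~$\Ccal$ be the set of finite linear combinations of the centered
monomials~$\chi_A^\star$ with nonnegative coefficients.

\begin{lemma}[Signs]
\label{lem:signs}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functions~$u_i:=\lambda_i(\rho_i-p_i^\star)$
and~$v_i:=\lambda_i(\mb0)-\lambda_i$ satisfy~$\widehat{u_i}(S)\geq0$
and~$\widehat{v_i}(S)\geq0$ for all~$S$.
\item If~$g\in\Ccal$ and~$S\Subset\Lambda$, then~$\chi_Sg\in\Ccal$. In
particular,~$\chi_S\in\Ccal$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The claim for~$v_i$ is the first inequality
in~\eqref{eq:patch-positive}. The constant coefficient of~$u_i$ is
$\lambda_i(\mb0)(\rho_i(\mb0)-p_i^\star)$, which is nonnegative
by~\eqref{eq:threshold-range}. For~$S\neq\vn$ we have
$\widehat{u_i}(S)=\widehat{\lambda_i\rho_i}(S)-p_i^\star\widehat{\lambda_i}(S)$.
This is nonnegative by~\eqref{eq:threshold} if~$\widehat{\lambda_i}(S)<0$, and
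by~\eqref{eq:patch-positive} if~$\widehat{\lambda_i}(S)=0$.

(ii) It suffices to multiply a centered monomial by one spin~$\eta(j)$.
Using~$\eta(j)^2=\eta(j)$, we find
\[
\eta(j)\,\chi_A^\star=
\begin{cases}
\chi_{A\cup\{j\}}^\star+p_j^\star\chi_A^\star,& j\notin A,\\[2pt]
(1-p_j^\star)\bigl(\chi_A^\star+p_j^\star\chi_{A\setminus\{j\}}^\star\bigr),
& j\in A.
\end{cases}
\]
Both expressions lie in~$\Ccal$, because~$0\leq p_j^\star\leq1$.
\end{proof}

\subsection{The two generators}

Fix~$R\Subset\Lambda$. For a function~$g$, let~$g^R$ be the function obtained
by setting all spins outside~$R$ to~$0$. On monomial expansions, this deletes
the terms with~$S\nsubseteq R$.

\begin{definition}[Zero-boundary systems]
On functions of the spins in~$R$, define
\[
\Lcal^R=\sum_{i\in R}\lambda_i^R\bigl(E_{i,\rho_i^R}-I\bigr),
\qquad
\widetilde\Lcal^R=\Lcal^R+\eps\sum_{i\in R}\bigl(I-E_{i,0}\bigr).
\]
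Both generate Markov chains on~$\{0,1\}^R$, the second because the $1\to0$
rates of~$\Lcal^R$ are at least~$\eps$. Their semigroups are~$P_t^R$
and~$\widetilde P_t^R$.
\end{definition}

The following standard fact is proved in Appendix~\ref{app:finite-volume}.

\begin{lemma}[Finite-volume approximation]
\label{lem:approximation}
If~$f$ is local and~$t\geq0$, then~$\norm{P_tf-P_t^Rf}_\infty\to0$
as~$R\uparrow\Lambda$.
\end{lemma}

The functions~$\chi_A^\star$, $A\subseteq R$, form a basis of the functions
on~$\{0,1\}^R$. Here the centering is always the profile of the infinite
system. Define matrices~$Q$ and~$\widetilde Q$, indexed by the subsets of~$R$,
through
\[
\Lcal^R\chi_A^\star=\sum_{B\subseteq R}Q(A,B)\,\chi_B^\star,
\qquad
\widetilde\Lcal^R\chi_A^\star=\sum_{B\subseteq R}\widetilde Q(A,B)\,\chi_B^\star .
\]
In the same way,~$e^{tQ}$ and~$e^{t\widetilde Q}$ represent~$P_t^R$
and~$\widetilde P_t^R$. Both generators annihilate constants, so the rows
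of~$Q$ and~$\widetilde Q$ indexed by~$\vn$ vanish.

\begin{proposition}[Entries of the generators]
\label{prop:matrices}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The off-diagonal entries of~$Q$ are nonnegative.
\item All entries of~$\widetilde Q-Q$ are nonnegative, and
$\widetilde Q(A,A)-Q(A,A)=\eps\abs A$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator~$E_{i,p}-I$ annihilates~$\chi_A^\star$ if~$i\notin A$, and maps it
to~$(p-p_i^\star)\chi_{A\setminus\{i\}}^\star-\chi_A^\star$ if~$i\in A$. Hence
\begin{align}
\Lcal^R\chi_A^\star
&=\sum_{i\in A}\Bigl(u_i^R\,\chi_{A\setminus\{i\}}^\star+v_i^R\,\chi_A^\star\Bigr)
-\Bigl(\sum_{i\in A}\lambda_i(\mb0)\Bigr)\chi_A^\star,
\label{eq:generator}\\
\bigl(\widetilde\Lcal^R-\Lcal^R\bigr)\chi_A^\star
&=\eps\abs A\,\chi_A^\star
+\eps\sum_{i\in A}p_i^\star\,\chi_{A\setminus\{i\}}^\star .
\label{eq:difference}
\end{align}
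By Lemma~\ref{lem:signs}(i),~$u_i^R$ and~$v_i^R$ are nonnegative combinations
of monomials~$\chi_S$. So the first sum in~\eqref{eq:generator} lies
in~$\Ccal$ by Lemma~\ref{lem:signs}(ii). The last term affects only the
diagonal, which proves~(i). Part~(ii) is~\eqref{eq:difference}.
\end{proof}

\section{Proofs}
\label{sec:proofs}

The theorem rests on one estimate. We state it and derive the theorem in
Section~\ref{subsec:theorem}, and we prove it in
Section~\ref{subsec:comparison}.

\subsection{Proof of the common invariant limit, Theorem~\ref{thm:main}}
\label{subsec:theorem}

\begin{lemma}[Comparison estimate]
\label{lem:comparison}
For~$f\in\Ccal$,~$\mu\in\Mcal_\star$ and~$t\geq0$,
\begin{equation}
\label{eq:comparison}
0\leq\mu_\star(P_tf)\leq\mu(P_tf)\leq\mu_\star(P_tf)+e^{-\eps t}\norm f_\infty .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking~$f=\chi_A^\star$ in~\eqref{eq:comparison} shows that~$P_t$
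preserves~$\Mcal_\star$. We may thus apply~\eqref{eq:comparison} with
$\mu=\mu_\star P_s$ and~$f=\chi_A$, which lies in~$\Ccal$ by
Lemma~\ref{lem:signs}(ii). This shows that~$(\mu_\star P_t)(\chi_A)$ is
nondecreasing in~$t$, so it converges. By compactness of~$\Omega$, we get
$\mu_\star P_t\Rightarrow\pi$ for some probability measure~$\pi$. The limit
lies in~$\Mcal_\star$, and it is invariant by the Feller property.

Now fix~$A$ and~$t$, and put~$d(\nu)=\nu(P_t\chi_A)-\mu_\star(P_t\chi_A)$.
By~\eqref{eq:comparison},~$0\leq d(\nu)\leq e^{-\eps t}$
for~$\nu\in\Mcal_\star$. If~$\mu\in\Mcal_{-,K}$, then
$\mu=(1+K)\overline\mu-K\mu_{\mb1}$ with~$\overline\mu\in\Mcal_\star$
by~\eqref{eq:affine}. Since~$\pi$ is invariant,
\[
(\mu P_t)(\chi_A)-\pi(\chi_A)
=(1+K)\,d(\overline\mu)-\bigl(K\,d(\mu_{\mb1})+d(\pi)\bigr).
\]
This is a difference of two numbers in~$[0,(1+K)e^{-\eps t}]$, so its absolute
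value is at most~$(1+K)e^{-\eps t}$. Expanding a local function in monomials
gives~\eqref{eq:main}.
\end{proof}

\subsection{Proof of the comparison estimate, Lemma~\ref{lem:comparison}}
\label{subsec:comparison}

Inequalities between matrices are meant entrywise. We use a familiar property
of square matrices~$X$ and~$Y$: if the off-diagonal entries of~$X$ are
nonnegative, then
\begin{equation}
\label{eq:exponential}
X\leq Y\quad\Longrightarrow\quad0\leq e^{tX}\leq e^{tY}
\qquad(t\geq0).
\end{equation}
To see this, choose~$c$ with~$0\leq X+cI\leq Y+cI$, compare the two
exponential series term by term, and multiply by~$e^{-ct}$.

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
By Lemma~\ref{lem:approximation}, it is enough to prove~\eqref{eq:comparison}
with~$P_t^R$ in place of~$P_t$, for every finite~$R$ containing the sites on
which~$f$ depends.

Proposition~\ref{prop:matrices} and~\eqref{eq:exponential} give
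$0\leq e^{tQ}\leq e^{t\widetilde Q}$. Let~$Q_\circ$ and~$\widetilde Q_\circ$ be
the blocks of~$Q$ and~$\widetilde Q$ indexed by nonempty sets. Since the rows
indexed by~$\vn$ vanish, both matrices are block triangular. Hence the
corresponding blocks of~$e^{tQ}$ and~$e^{t\widetilde Q}$ are~$e^{tQ_\circ}$
and~$e^{t\widetilde Q_\circ}$, and~$e^{tQ}(\vn,B)=0$ for~$B\neq\vn$. By
Proposition~\ref{prop:matrices}(ii) we have
$Q_\circ\leq\widetilde Q_\circ-\eps I$. A second use
of~\eqref{eq:exponential} therefore yields
\[
e^{tQ}(A,B)\leq e^{-\eps t}\,e^{t\widetilde Q}(A,B)
\qquad\text{whenever }B\neq\vn .
\]

Write~$P_t^Rf=\sum_Ba_B\chi_B^\star$
and~$\widetilde P_t^Rf=\sum_B\widetilde a_B\chi_B^\star$. As~$f\in\Ccal$, the
preceding inequalities show that all~$a_B$ and~$\widetilde a_B$ are
nonnegative, and that~$a_B\leq e^{-\eps t}\,\widetilde a_B$ for~$B\neq\vn$. In
particular,~$\mu_\star(P_t^Rf)=a_\vn\geq0$. Since all the
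moments~$\mu(\chi_B^\star)$ are nonnegative,
\[
0\leq\mu(P_t^Rf)-a_\vn
=\sum_{B\neq\vn}a_B\,\mu(\chi_B^\star)
\leq e^{-\eps t}\sum_{B}\widetilde a_B\,\mu(\chi_B^\star)
=e^{-\eps t}\,\mu\bigl(\widetilde P_t^Rf\bigr).
\]
Finally,~$\mu(\widetilde P_t^Rf)\leq\norm f_\infty$
because~$\widetilde P_t^R$ is a Markov operator.
\end{proof}

\begin{remark}
The last step explains why the growth of the graph plays no role. We never
count the sets~$B$ or bound their sizes. The death-free system sums the whole
expansion at once, with a bound that is independent of~$R$.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:uniform}}

\begin{proof}
If~$p_i^\star\leq\frac12$, then~$\abs{\eta(i)-p_i^\star}\leq1-p_i^\star$. So
every probability measure belongs to~$\Mcal_{-,1}$, as observed
in~\cite{GM2026}. Apply~\eqref{eq:main} with~$K=1$ to point masses to get the
bound, and to invariant measures to get uniqueness.
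\end{proof}

\appendix

\section{Finite-volume approximation}
\label{app:finite-volume}

For completeness we include the usual graphical argument. The statement is
also a case of~\cite[Chapter~I, Corollary~3.14]{Liggett1985}.

\begin{proof}[Proof of Lemma~\ref{lem:approximation}]
Let~$\overline\lambda=\sup_{i,\eta}\lambda_i(\eta)$. Give the sites independent
Poisson clocks of rate~$\overline\lambda$, and give each ring an independent
label~$U$, uniform on~$[0,\overline\lambda]$. At a ring at~$i$, the spin
becomes~$1$ if~$U<\lambda_i\rho_i$, becomes~$0$
if~$\lambda_i\rho_i\leq U<\lambda_i$, and is otherwise unchanged. Run the
zero-boundary system with the same rings, labels and initial spins in~$R$.

Start at time~$t$ from the finite set of sites on which~$f$ depends, and move
backwards in time. At each ring at a site~$i$ of the current set, enlarge the
set by~$N(i)$. The set grows in steps of at most~$\sup_i\abs{N(i)}$, at a rate
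at most~$\overline\lambda$ times its size. By comparison with a linear birth
process, the set~$\Gamma$ reached at time~$0$ is almost surely finite. It
depends neither on~$R$ nor on the initial configuration.

If~$\Gamma\subseteq R$, induction over the finitely many rings encountered,
now read forwards, shows that the two processes always agree on the current
set. In particular, they give the same value to~$f$ at time~$t$. Hence
\[
\norm{P_tf-P_t^Rf}_\infty
\leq2\norm f_\infty\,\mathbb P(\Gamma\nsubseteq R)\longrightarrow0
\qquad\text{as }R\uparrow\Lambda .\qedhere
\]
\end{proof}

\end{document}
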